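\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Var}{\mathbf{Var}(\mathcal X_h)}
\newcommand{\Ex}{\mathbf{E}(\mathcal X_h)}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The variance of squares modulo a composite number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the variance of the number of squares modulo a square-free $q$ in an interval of length $h$, uniformly in $q$ and $h$. The ratio of the variance to the mean is the proportion of divisors of $q$ that exceed $h$, up to an error $O(\omega(q)^{-1/2+\epsilon})$, and the exponent $1/2$ is best possible. In particular the variance is always at most a constant times the mean. For $h\le q^{1-\epsilon}$ we determine its size up to a power of $\log\omega(q)$.
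\end{abstract}

\maketitle

\section{Introduction}

For a sparse random set of integers, the number of elements in an interval has variance close to its mean. The subject of this paper is how far the squares modulo $q$ share this property. We first treat all interval lengths at once. We then look more closely at intervals longer than $\sqrt q$, and we end with some special moduli.

\subsection*{Squares in intervals}

Let $q>1$ be square-free. Every integer is a square modulo $2$, so we assume throughout that $q$ is odd. We put $\omega=\omega(q)$ and $\LL=\log 2\omega$. The squares modulo $q$, including those not coprime to $q$, have density
\[
\delta=\prod_{p|q}\frac{p+1}{2p}.
\]
For an integer $h\ge1$ and a uniformly random residue $n$ modulo $q$, let
\[
\mathcal X_h(n)=\#\{1\le m\le h:\ n+m \text{ is a square modulo } q\},
\]
so that $\Ex=\delta h$. The corresponding variable for reduced residues was studied by Hausman and Shapiro \cite{HS} and by Montgomery and Vaughan \cite{MV}. Kurlberg and Rudnick \cite{KR} proved that the squares have Poisson correlations as $\omega\to\infty$ (see also \cite{GK}). This gives $\Var\sim\Ex$ when $h$ is comparable with the mean spacing $1/\delta$. For arbitrary $h$, the best bounds known to us are those of Aryan \cite[Theorem 1.1]{Ar}; see also the discussion in \cite{Ga}.

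\begin{thm}[Aryan]
For all $h\ge1$,
\begin{equation}\label{aryan}
\frac1{2^{\omega}}\sum_{\substack{r|q\\ r>h^2}}\prod_{p|r}\Big(1-\frac3{\sqrt p}\Big)\ll\frac{\Var}{\Ex}\ll\prod_{p|q}\Big(1+\frac1{\sqrt p}\Big).
\end{equation}
\end{thm}

\noindent (In \cite{Ar} the mean is written as $hq/(2^\omega\phi(q))$. This has the same order as $\delta h$, which is the quantity subtracted in the proof.) When $q$ is the product of the first $\omega$ odd primes, the upper bound in \eqref{aryan} exceeds $\exp(c\sqrt{\omega/\log\omega})$ for some $c>0$, and the lower bound tends to $0$. For $h\ge\sqrt q$ the lower bound is an empty sum.

We replace \eqref{aryan} by an asymptotic formula. Its main term is
\[
D(h)=\frac{\#\{d\mid q:\ d>h\}}{2^{\omega}}.
\]

\begin{theorem}\label{T1}
For every odd square-free $q>1$ and every integer $h\ge1$,
\[
\frac{\Var}{\Ex}=D(h)+O\Big(\frac{\LL^3}{\sqrt{\omega}}\Big),
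\]
with an absolute implied constant.
\end{theorem}

So the product in \eqref{aryan} may be deleted. Moreover, when $q$ has many prime factors of comparable logarithmic size, the Poisson variance persists until $h$ approaches $\sqrt q$, and then it dies out along a Gaussian curve.

\begin{corollary}\label{C1}
With absolute implied constants, $\Var\ll\Ex$ for all $h$, and $\Var\asymp\Ex$ for $h\le\sqrt q$. If $s_q^2=\frac14\sum_{p|q}\log^2p$ and $\Phi$ is the standard normal distribution function, then
\[
\frac{\Var}{\Ex}=\Phi\Big(\frac{\log(\sqrt q/h)}{s_q}\Big)+O\Big(\frac{\max_{p|q}\log p}{s_q}+\frac{\LL^3}{\sqrt\omega}\Big).
\]
\end{corollary}

\subsection*{Intervals longer than $\sqrt q$}

In this range $D(h)$ can be exponentially small in $\omega$, and Theorem \ref{T1} then gives only an upper bound. The next two results show that $D(h)$ still governs the variance.

\begin{theorem}\label{T2}
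Let $0<\epsilon<1$. For every odd square-free $q>1$ and $1\le h\le q^{1-\epsilon}$,
\[
\LL^{-5}D(h)\ll_\epsilon\frac{\Var}{\Ex}\ll_\epsilon\LL^3D(h).
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $0<\epsilon<1$ and let $q$ be the product of the odd primes up to $z\ge3$. For $1\le h\le q^{1-\epsilon}$,
\[
\frac{\Var}{\Ex}=D(h)\Big(1+O_\epsilon\Big(\frac1{\log z}\Big)\Big).
\]
\end{theorem}

The power of $\omega$ in Theorem \ref{T1} cannot be improved, and Theorem \ref{T2} does not extend to all $h\le q/2$.

\begin{theorem}\label{T4}
{\rm(a)} For every $k\ge1$ there are $q$ and $h$ with $\omega=k$ and
\[
D(h)-\frac{\Var}{\Ex}\gg\frac1{\sqrt\omega}.
\]
{\rm(b)} There are a constant $c>0$ and moduli $q$ with $\omega$ arbitrarily large such that, for $h=(q-1)/2$,
\[
\frac{\Var}{\Ex}\gg D(h)\exp\big(c\sqrt{\omega/\log\omega}\big).
\]
\end{theorem}

\begin{remark}
We have not been able to decide whether the powers of $\LL$ in Theorems \ref{T1} and \ref{T2} can be removed for all $q$.
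\end{remark}

\subsection*{Relation with the quadratic large sieve}

The Fourier coefficients of the squares modulo a prime $p\equiv1\pmod4$ are $(1\pm\sqrt p)/2$, and the product in \eqref{aryan} results from always taking the plus sign. The actual signs involve the Legendre symbols between the prime factors of $q$. Our main task is to show that these symbols cannot conspire, however $q$ is chosen. For this we use the following recent sharpening of Heath-Brown's inequality \cite{HB}. It is the case of equal lengths in \cite[Theorem 1.1]{JLT}. Here $m\sim X$ means $X\le m<2X$.

\begin{thm}[Jiang, Lau and Tang]
Let $X\ge1$ and let $(\alpha_m)$ be complex numbers supported on odd square-free $m\sim X$. Then
\begin{equation}\label{LS}
\sum_{\substack{b\sim X\\ b\text{ square-free}}}\bigg|\sum_m\alpha_m\leg bm\bigg|^2\le50X\sum_m|\alpha_m|^2.
\end{equation}
\end{thm}

\noindent For $0<X<1$ the inequality holds trivially. An additional factor $X^\epsilon$, as in \cite{HB}, would be too large for our argument.

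\subsection*{Notation}

We write $\tau$ and $\sigma$ for the number and the sum of divisors, $\{x\}$ for the fractional part, $x_+=\max(x,0)$ and $e(x)=e^{2\pi ix}$. Throughout,
\[
y=(2\omega)^4,\qquad q_1=\prod_{p|q,\ p\equiv1\ (4)}p,\qquad \chi_b(m)=\leg mb\quad(b\mid q).
\]
If $b\mid q_1$ and $b>1$, then $\chi_b$ is even and primitive, and $\chi_b(p)=\leg bp$ for odd $p$ by quadratic reciprocity.

\section{Main estimate}

Given a finite set $\PP$ of odd primes and signs $\eta_p=\pm1$ for $p\in\PP$, we call
\[
N(b)=\#\Big\{p\in\PP:\ \leg bp\ne\eta_p\Big\}
\]
the \emph{defect} of $b$. Every prime of $\PP$ that divides $b$ is counted. We put $\eta(m)=\prod_{p|m}\eta_p$.

We shall show that integers of small defect are rare. As in Linnik's work on the least non-residue \cite{Li}, each such integer produces a large character sum. Since $\PP$ is arbitrary, we cannot use smooth numbers to build this sum. Instead we split the integer into two factors and let each factor serve for the other. The removal of a frequently occurring prime below resembles the passage to a spread family in work on sunflowers \cite{ALWZ}.

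\begin{lemma}\label{pairs}
Let $n\ge1$ and $X,Y>0$, and suppose that $p\ge16n^2$ for all $p\in\PP$. Let $\Gamma$ be the set of pairs $(a,b)$ with $a\sim X$, $b\sim Y$, $ab\mid\prod_{p\in\PP}p$ and $N(ab)\le n$. Then
\[
|\Gamma|\le200\sqrt{XY}.
\]
\end{lemma}

\begin{proof}
We use induction on $|\PP|$, for all signs and all $X,Y$ at once. Assume $\Gamma\ne\emptyset$.

Suppose first that some prime $p$ divides $b$ for more than $|\Gamma|/(4n)$ of the pairs. For these pairs, $ab/p$ has defect at most $n$ with respect to the signs $\eta_\ell\leg p\ell$ on the primes $\ell\in\PP\setminus\{p\}$. The induction hypothesis, applied to the pairs $(a,b/p)$, gives
\[
|\Gamma|\le4n\cdot200\sqrt{XY/p}\le200\sqrt{XY}.
\]
The same applies to the first coordinate. We may therefore assume that each prime divides a given coordinate for at most $|\Gamma|/(4n)$ pairs. This includes the case $\PP=\emptyset$.

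Regard $\Gamma$ as the edge set of a bipartite graph. Let $\Delta_1$ and $\Delta_2$ be the largest degrees of a first and a second coordinate, and fix a first coordinate $a$ of degree $\Delta_1$. For each second coordinate $m$ put $\alpha_m=\deg(m)\eta(m)\leg am$. If $(a,b)\in\Gamma$, then $\eta(m)\leg{ab}m=1$ unless $m$ is divisible by one of the at most $n$ primes counted by $N(ab)$. These exceptional $m$ have total degree at most $|\Gamma|/4$. Hence
\[
\sum_m\alpha_m\leg bm\ge\frac{|\Gamma|}2
\]
for $\Delta_1$ values of $b$. Since $\sum|\alpha_m|^2\le\Delta_2|\Gamma|$, inequality \eqref{LS} gives $\Delta_1|\Gamma|\le200Y\Delta_2$. By symmetry $\Delta_2|\Gamma|\le200X\Delta_1$. The lemma follows on multiplying these two inequalities.
\end{proof}

\begin{lemma}\label{main}
Let $N(b)$ be the defect with respect to arbitrary signs on the primes $p\mid q$ with $p\le y$. For every $c>0$,
\[
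\sum_{b|q}\frac{\tau(b)\log b}{\sqrt b}\,e^{-cN(b)}\ll_c\LL^3.
\]
\end{lemma}

\begin{proof}
For an integer $n\ge1$, let $S_n$ be the sum of $\tau(b)b^{-1/2}\log b$ over those $b\mid q$ with $N(b)\le n$. Write $b=b_0b_1b_2$. Here $b_2$ contains the prime factors greater than $y$, $b_1$ contains those in $\PP=\{p\mid q:16n^2\le p\le y\}$, and $b_0$ contains the rest. The primes dividing $b_0b_1$ are counted by $N(b)$, so $b_0b_1\le y^n$ and $\log b\ll n\LL\, b_2^{1/4}$.

Fix $b_0$ and $b_2$. Then $b_1$ has defect at most $n$ with respect to the signs $\eta_p\leg{b_0b_2}p$ on $\PP$. The sum of $\tau(b_1)b_1^{-1/2}$ is the sum of $(aa')^{-1/2}$ over all factorizations $b_1=aa'$. These pairs lie in $O(n^2\LL^2)$ dyadic boxes, and by Lemma \ref{pairs} each box contributes at most $200$. Summing over $b_0$ and $b_2$, we get
\[
S_n\ll(n\LL)^3\Big(1+\frac2{y^{1/4}}\Big)^{\omega}\prod_{p<16n^2}\Big(1+\frac2{\sqrt p}\Big)\ll(n\LL)^3\exp\Big(O\Big(\frac n{\log2n}\Big)\Big).
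\]
The sum in the lemma is at most $\sum_{n\ge1}e^{-c(n-1)}S_n\ll_c\LL^3$.
\end{proof}

\section{The variance of squares modulo $q$}

This section contains the proof of Theorem \ref{T1}. We begin with an exact formula, in a slightly more general form that will be needed for the lower bound in Theorem \ref{T2}. For $\nu\in\{-1,0,1\}$ let
\[
\rho_\nu(d)=\prod_{p|q}\Big(\frac{1+\one_{p|d}}2+\nu\,\one_{p|q_1}\frac{\chi_p(d)}{p+1}\Big),\qquad
V_\nu=\sum_{d\in\mathbb Z}\Big(1-\frac{|d|}h\Big)_+\big(\rho_\nu(d)-\delta\big).
\]
For $x>0$ put
\[
G(x)=\frac{\{x\}(1-\{x\})}x,\qquad F_b(x)=\sum_{m\in\mathbb Z}\Big(1-\frac{|m|}x\Big)_+\chi_b(m).
\]

\begin{lemma}\label{exact}
We have $\Var/\Ex=V_1$. Moreover,
\[
V_0=\frac1{2^\omega}\sum_{d|q}G\Big(\frac hd\Big),\qquad V_\nu=V_0+\sum_{b|q_1,\ b>1}\nu^{\omega(b)}R_b,
\]
where
\[
R_b=\frac1{\sigma(b)\tau(q/b)}\sum_{a|q/b}\chi_b(a)F_b\Big(\frac ha\Big).
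\]
\end{lemma}

\begin{proof}
The indicator function of the squares modulo $p$ is $\frac12(1+\chi_p(x)+\one_{p|x})$. If $p\nmid d$, then $\sum_{x\bmod p}\chi_p(x)\chi_p(x+d)=-1$. So the number of $x$ for which $x$ and $x+d$ are both squares is $\frac14(p+1+\chi_p(d)+\chi_p(-d))$. If $p\mid d$ the number is $(p+1)/2$. By the Chinese Remainder Theorem, $n$ and $n+d$ are both squares modulo $q$ with probability $\delta\rho_1(d)$. Thus
\[
\Var=\delta\sum_{1\le m,m'\le h}\big(\rho_1(m-m')-\delta\big)=\delta hV_1.
\]
Expanding the products gives
\[
\rho_\nu(d)=\frac1{2^\omega}\sum_{a|q}\one_{a|d}+\sum_{b|q_1,\ b>1}\frac{\nu^{\omega(b)}\chi_b(d)}{\sigma(b)\tau(q/b)}\sum_{a|q/b}\one_{a|d},\qquad\delta=\frac1{2^\omega}\sum_{a|q}\frac1a.
\]
The remaining assertions follow on writing $d=am$ and using $\sum_m(1-|m|/x)_+=x+G(x)$.
\end{proof}

Since $G(x)=1-x$ for $x<1$ and $0\le G(x)\le1/x$ for $x\geq 1$, we have
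\begin{equation}\label{V0}
|V_0-D(h)|\le\frac1{2^\omega}\sum_{d|q}\min\Big(\frac dh,\frac hd\Big).
\end{equation}

Next we bound the terms $R_b$. For a given $u\mid q$ and $\beta_0\ge0$, define
\[
Z_\beta(x)=\frac1{\tau(u)}\sum_{d|u}\Big(\frac dx\Big)^\beta,\qquad B(x)=\frac1{\sqrt{1+\omega(u)}}\ \min_{0\le\beta\le\beta_0}Z_\beta(x).
\]
Only the case $u=q$, $\beta_0=0$ of the following lemma is needed for Theorem \ref{T1}.

\begin{lemma}\label{error}
Let $q=uv$, where all prime factors of $v$ exceed $y$. Let $0\le\beta_0\le1/4$ and $K\ge1$, and suppose that $p^{\beta_0}\le K$ for all $p\mid u$. Then
\[
\sum_{b|q_1,\ b>1}|R_b|\ll_K\frac{\LL^3}{\tau(v)}\sum_{r|v}B\Big(\frac hr\Big).
\]
\end{lemma}

\begin{proof}
Let $0\le\beta\le\beta_0$. By Mellin inversion,
\[
F_b(x)=\frac1{\pi i}\int_{(2)}L(s,\chi_b)\frac{x^s}{s(s+1)}\,ds.
\]
As $L(0,\chi_b)=0$, we may move the line of integration to $s=-\beta+it$. We use the functional equation
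\[
L(s,\chi_b)=2^s\pi^{s-1}b^{1/2-s}\,\Gamma(1-s)\sin(\pi s/2)L(1-s,\chi_b),
\]
Stirling's formula, and the standard bound $L(1-s,\chi_b)\ll\log(b(2+|t|))$. They give
\begin{equation}\label{Lbound}
\frac{L(s,\chi_b)}{s(s+1)}\ll\frac{b^{1/2+\beta}\log b}{(1+|t|)^{9/8}}.
\end{equation}

Put $b_u=(b,u)$ and $b_v=(b,v)$. In the definition of $R_b$ we group the divisors $a$ according to $r=b_v\cdot(a,v)$. Then $R_b=\tau(v)^{-1}\sum_{b_v|r|v}R_{b,r}$, where
\[
R_{b,r}=\frac{\chi_b(r/b_v)\tau(b_v)}{\pi i\,\sigma(b)}\int_{(-\beta)}\frac{L(s,\chi_b)}{s(s+1)}\Big(\frac{hb_v}r\Big)^s\prod_{p|u/b_u}\frac{1+\chi_b(p)p^{-s}}2\,ds.
\]
The line $-\beta$ may be chosen separately for each $r$.

Let $c=K/(1+K)^2$. For $p\mid u/b_u$,
\begin{equation}\label{local}
\frac{|1+\chi_b(p)p^{-s}|^2}{(1+p^\beta)^2}=1-\frac{2p^\beta\big(1-\chi_b(p)\cos(t\log p)\big)}{(1+p^\beta)^2}\le e^{-2c(1-\chi_b(p)\cos(t\log p))}.
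\end{equation}
For $p\mid b_u$ we have $p^\beta\le2e^{-c}\cdot\frac12(1+p^\beta)$, which takes care of the factor $b_u^\beta$ from \eqref{Lbound}. The factor $b_v^\beta$ cancels against $|b_v^s|$. Therefore
\begin{equation}\label{Rbr}
R_{b,r}\ll Z_\beta\Big(\frac hr\Big)\frac{\tau(b)\log b}{\sqrt b}\int_{-\infty}^\infty\frac{e^{-cQ(b,t)}}{(1+|t|)^{9/8}}\,dt,
\end{equation}
where
\[
Q(b,t)=\sum_{p|u}\big(1-\chi_b(p)\cos(t\log p)\big).
\]

For fixed $t$ choose $\eta_p=\pm1$ with $\eta_p\cos(t\log p)\ge0$, and let $N(b)$ be as in Lemma \ref{main}. A term of $Q(b,t)$ is at least $1$ if $\chi_b(p)\ne\eta_p$, and at least $\frac12\sin^2(t\log p)$ otherwise. Every prime factor of $q$ up to $y$ divides $u$, so
\begin{equation}\label{Q}
Q(b,t)\ge\tfrac12N(b)+\tfrac12H(t),\qquad H(t)=\sum_{p|u}\sin^2(t\log p).
\end{equation}
If $k=\omega(u)\ge1$, then H\"older's inequality gives, for any $c'>0$ and real $T$,
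\begin{equation}\label{Holder}
\int_T^{T+1}e^{-c'H(t)}dt\le\prod_{p|u}\Big(\int_T^{T+1}e^{-c'k\sin^2(t\log p)}dt\Big)^{1/k}\ll_{c'}\frac1{\sqrt{1+k}},
\end{equation}
because $\log p\ge1$. This is a familiar step in the theory of concentration functions (compare \cite{Ha}). The final bound is trivial for $k=0$. By \eqref{Rbr}, \eqref{Q}, Lemma \ref{main} and \eqref{Holder},
\[
\sum_{b:\ b_v|r}|R_{b,r}|\ll_K\LL^3\frac{Z_\beta(h/r)}{\sqrt{1+\omega(u)}}.
\]
We now choose the best $\beta$ for each $r$ and sum over $r$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Lemma \ref{error} with $u=q$, $\beta_0=0$ and $K=1$ gives $\sum|R_b|\ll\LL^3/\sqrt\omega$. Among the divisors $d\sim X$ of $q$, none divides another. By Sperner's theorem, as in \cite{Er}, there are $O(2^\omega/\sqrt\omega)$ of them. Summing over dyadic ranges, we see that the right side of \eqref{V0} is $O(1/\sqrt\omega)$. Lemma \ref{exact} now gives
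\begin{equation}\label{Vnu}
V_{\pm1}=D(h)+O\big(\LL^3/\sqrt\omega\big),
\end{equation}
which contains the theorem.
\end{proof}

\section{Long intervals}

Here we prove Theorem \ref{T2} and Corollary \ref{C1}. We first show that $D$ varies slowly below $q^{1-\epsilon}$, and then we compare $B$ with $D$.

\begin{lemma}\label{doubling}
Let $0<\epsilon<1$, $0<x\le q^{1-\epsilon}$ and $1\le\xi\le\frac\epsilon4\log q$. Then $D(x/\xi)\le\frac3\epsilon D(x)$.
\end{lemma}

\begin{proof}
Let $d\mid q$ with $x/\xi<d\le x$. Since $\sum_{p\le\xi}\log p\le2\xi$, we have
\[
\sum_{p|q/d,\ p>\xi}\log p\ge\epsilon\log q-2\xi\ge\frac\epsilon2\log q.
\]
For each prime in this sum, $d'=dp$ is a divisor of $q$ greater than $x$. Summing over $d$ gives
\[
\frac\epsilon2\big(D(x/\xi)-D(x)\big)\log q\le\frac1{2^\omega}\sum_{d'|q,\ d'>x}\ \sum_{p|d'}\log p\le D(x)\log q.\qedhere
\]
\end{proof}

\begin{lemma}\label{tilt}
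Let $0<\epsilon<1$ and $h\le q^{1-\epsilon}$. Put $A=8\log(6/\epsilon)$ and $\beta_0=A/\log y$. Let $u$ be the product of the primes $p\mid q$ with $p\le y$, and let $v=q/u$. If $\omega$ is large enough in terms of $\epsilon$, then
\[
\frac1{\tau(v)}\sum_{r|v}B\Big(\frac hr\Big)\ll_\epsilon\frac1{2^\omega}\sum_{d|q}\min\Big(1,\frac dh\Big)^{\beta_0}\ll_\epsilon D(h).
\]
\end{lemma}

\begin{proof}
For the first inequality we use Cram\'er's change of measure. Fix $x>0$ and let $\beta$ attain the minimum in $B(x)$. Choose $d\mid u$ at random with probability proportional to $d^\beta$. Then $\log d$ is a sum of $\omega(u)$ independent variables with values in $[0,\log y]$. Let $m$ be its mean and $\lambda\le\sqrt{\omega(u)}\log y$ its standard deviation.

For a large absolute constant $C$, consider the event $\mathcal E=\{|\log d-m|\le C\log y\}$. If $\lambda\le\frac C2\log y$, it has probability at least $3/4$ by Chebyshev's inequality. Otherwise the Berry--Esseen theorem shows that its probability is at least $(C/10-O(1))(\log y)/\lambda$. In both cases
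\[
\mathrm{Prob}(\mathcal E)\gg(1+\omega(u))^{-1/2}.
\]
The derivative of $\log Z_\beta(x)$ with respect to $\beta$ is $m-\log x$. By minimality, $m\le\log x$ unless $\beta=0$, and $m\ge\log x$ unless $\beta=\beta_0$. On $\mathcal E$ we therefore have both $(d/x)^\beta\le e^{AC}$ and $(x/d)^{\beta_0-\beta}\le e^{AC}$. Together these say that $(d/x)^\beta\le e^{AC}\min(1,d/x)^{\beta_0}$. Hence
\[
B(x)\ll Z_\beta(x)\,\mathrm{Prob}(\mathcal E)=\frac1{\tau(u)}\sum_{d\in\mathcal E}\Big(\frac dx\Big)^\beta\ll_\epsilon\frac1{\tau(u)}\sum_{d|u}\min\Big(1,\frac dx\Big)^{\beta_0}.
\]
Taking $x=h/r$ and averaging over $r\mid v$ proves the first inequality.

For the second, let $\xi=y^{1/8}=\sqrt{2\omega}$, so that $\xi^{\beta_0}=6/\epsilon$. Since $\log q\ge\omega$, Lemma \ref{doubling} applies when $\omega$ is large. It gives
\[
\frac1{2^\omega}\sum_{d|q}\min\Big(1,\frac dh\Big)^{\beta_0}\le\sum_{j\ge0}\xi^{-j\beta_0}D\Big(\frac h{\xi^{j+1}}\Big)\le\frac3\epsilon D(h)\sum_{j\ge0}2^{-j}.\qedhere
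\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
We claim that
\begin{equation}\label{upper}
V_{\pm1}\ll_\epsilon\LL^3D(h).
\end{equation}
If $\omega$ is bounded in terms of $\epsilon$, this follows from \eqref{Vnu}, because $D(h)\ge2^{-\omega}$. Otherwise take $u$, $v$ and $\beta_0\le1/4$ as in Lemma \ref{tilt}. That lemma and Lemma \ref{error} with $K=e^A$ give $\sum|R_b|\ll_\epsilon\LL^3D(h)$. Since $G(h/d)\le\min(1,d/h)^{\beta_0}$, Lemma \ref{tilt} also gives $V_0\ll_\epsilon D(h)$. This proves \eqref{upper}, and with it the upper bound.

For the lower bound we compare $V_1$ with $V_{-1}$. Write $\rho_\nu(d)=\sum_{j\bmod q}\widehat\rho_\nu(j)e(jd/q)$. The Gauss sum of $\chi_p$ is $\sqrt p$ for $p\mid q_1$, so the Chinese Remainder Theorem gives
\[
\widehat\rho_\nu(j)=\frac{\sigma((j,q))}{2^\omega q}\prod_{p|q_1}\Big(1+\nu\frac{2\sqrt p}{p+1}\chi_p(jq/p)\Big).
\]
In particular $\widehat\rho_\nu(0)=\delta$, and
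\begin{equation}\label{Fourier}
V_\nu=\sum_{j=1}^{q-1}\widehat\rho_\nu(j)\frac{\sin^2(\pi jh/q)}{h\sin^2(\pi j/q)}.
\end{equation}
All the terms are non-negative. Since $1-4p/(p+1)^2=(p-1)^2/(p+1)^2$, we have
\[
\widehat\rho_1(j)\widehat\rho_{-1}(j)\ge\kappa^2\widehat\rho_0(j)^2,\qquad\kappa=\prod_{p|q_1}\frac{p-1}{p+1}.
\]
By Mertens' estimate for primes $p\equiv1\pmod4$ we have $\sum_{p|q_1}1/p\le\frac12\log\LL+O(1)$, so $\kappa\gg1/\LL$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{CS}
V_1V_{-1}\gg\LL^{-2}V_0^2.
\end{equation}
If $q$ is large in terms of $\epsilon$, then $V_0\ge\frac12D(2h)\gg_\epsilon D(h)$, by Lemma \ref{doubling} with $x=2h$, $\xi=2$ and $\epsilon/2$ in place of $\epsilon$. For the remaining $q$, the term $d=q$ gives $V_0\ge2^{-\omega}/q\gg_\epsilon1$. The lower bound thus follows from \eqref{upper} and \eqref{CS}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C1}}]
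The bound $\Var\ll\Ex$ is immediate from Theorem \ref{T1}. For $h\le\sqrt q$, pairing $d$ with $q/d$ shows that $D(h)\ge1/2$. The matching lower bound then follows from Theorem \ref{T1} for large $\omega$, and from Theorem \ref{T2} for bounded $\omega$. Finally, for a uniformly random $d\mid q$, the variable $\log d$ is a sum of independent terms, and it has mean $\log\sqrt q$ and variance $s_q^2$. The last assertion follows from Theorem \ref{T1} and the Berry--Esseen theorem.
\end{proof}

\section{Special moduli}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
All constants in this proof may depend on $\epsilon$. By Theorem \ref{T2} we may assume that $z$ is large. Then $\LL\asymp\log z$ and $z\le y$, so $u=q$ and $v=1$ in Lemma \ref{tilt}. That lemma provides $\beta\in[0,\beta_0]$ with $Z_\beta(h)\ll\sqrt\omega\,D(h)$. It suffices to show that $V_0-D(h)$ and $\sum|R_b|$ are both
\begin{equation}\label{goal}
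\ll\frac{Z_\beta(h)}{\LL\sqrt\omega}.
\end{equation}

We have $\min(x,1/x)=\frac1{\pi i}\int_{(-\beta)}x^s(1-s^2)^{-1}ds$. So \eqref{V0} and \eqref{local} with $b=1$ give
\[
V_0-D(h)\ll Z_\beta(h)\int_{-\infty}^\infty\frac{e^{-cQ(1,t)}}{1+t^2}\,dt.
\]
For $|t|\le1/\log z$ we have $Q(1,t)\gg t^2\omega\LL^2$. For $1/\log z<|t|\le\LL$, the prime number theorem gives
\[
\sum_{p\le z}p^{it}\log p=\frac{z^{1+it}}{1+it}+O\Big(\frac z{\log^3z}\Big),
\]
and hence $Q(1,t)\gg z/\log^3z$. For $|t|>\LL$ we use $Q(1,t)\ge H(t)/2$ and \eqref{Holder}. All three ranges satisfy \eqref{goal}.

Now sum \eqref{Rbr} over $b$, with $r=1$. By \eqref{Q}, Lemma \ref{main} and \eqref{Holder}, the range $|t|>\LL^{32}$ satisfies \eqref{goal}. So do the pairs $(b,t)$ with $Q(b,t)>\LL$, since for them $e^{-cQ}\le e^{-c\LL/2}e^{-cQ/2}$. In view of \eqref{Q} and \eqref{Holder}, it remains to prove that for each $|t|\le\LL^{32}$,
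\begin{equation}\label{rare}
\sum_{b\in\mathcal B}\frac{\tau(b)\log b}{\sqrt b}\ll\frac1\LL,\qquad\mathcal B=\{b\mid q_1:\ b>1,\ Q(b,t)\le\LL\}.
\end{equation}
The Siegel--Walfisz theorem and partial summation give $Q(b,t)=(1+o(1))\omega$ for $1<b\le\LL^{10}$. Also $N(b)\le Q(b,t)$. So every $b\in\mathcal B$ satisfies $N(b)\le\LL$ and $\LL^{10}<b\le z^\LL$.

We count these $b$ by Linnik's method. For $\LL^{10}\le X\le z^\LL$ put $k=\lceil\log X/\log(z/2)\rceil$ and $w=X^{1/k}\le z/2$. Either $k=1$ and $w\ge\LL^{10}$, or $w\ge\sqrt{z/2}$ and $k\ll\log w$. In both cases the prime number theorem, with its classical error term, shows that $[w,2^{1/k}w)$ contains $J\gg w/(k\log w)$ primes. They all divide $q$, and $J/k\ge w^{3/4}\ge4\LL$.

Let $\mathcal A\subset[X,2X)$ be the set of products of $k$ distinct primes from this interval. Then $|\mathcal A|\ge(J/k)^k\ge X^{3/4}$, and each prime divides at most a proportion $k/J\le1/(4\LL)$ of $\mathcal A$. Consequently
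\[
\sum_{m\in\mathcal A}\eta(m)\leg bm\ge\frac{|\mathcal A|}2\qquad(b\in\mathcal B).
\]
By \eqref{LS}, at most $200X^{1/4}$ elements of $\mathcal B$ satisfy $b\sim X$. They contribute $O(X^{-1/5})$ to the sum in \eqref{rare}. Summing over $X=2^j\LL^{10}$ proves \eqref{rare}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
(a) Let $X$ be large in terms of $k$, and let $q$ be a product of $k$ primes $p\equiv3\pmod4$ from $[X,2^{1/k}X]$. Then $q_1=1$, so $V_1=V_0$. Put $j=\lceil k/2\rceil$ and $h=\lfloor X^j/2\rfloor$. A divisor $d$ with $j$ prime factors satisfies $\one_{d>h}-G(h/d)=h/d\ge1/5$. For every other divisor this difference is $O(1/X)$. Therefore
\[
D(h)-V_1\ge\frac1{5\cdot2^k}\binom kj-O\Big(\frac1X\Big)\gg\frac1{\sqrt k}.
\]

(b) Let $q_1$ be the product of the primes $p\equiv1\pmod4$ up to a large $z$. By Dirichlet's theorem there is a prime $\ell\equiv3\pmod4$ such that $q=\ell q_1$ satisfies $\chi_p(q/p)=1$ for all $p\mid q_1$. For $h=(q-1)/2$ we have $D(h)=2^{-\omega}$. Keeping only the term $j=1$ in \eqref{Fourier}, we obtain
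\[
V_1\gg q\,\widehat\rho_1(1)=D(h)\prod_{p|q_1}\Big(1+\frac{2\sqrt p}{p+1}\Big).
\]
The logarithm of the product is $\gg\sqrt z/\log z\asymp\sqrt{\omega/\log\omega}$.
\end{proof}

\end{document}
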